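# Exact exciton profiles and Lévy indices in the long-range Haken-Strobl-Reineker model at any dephasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time density of an exciton hopping with amplitude $J/r^\alpha$ on a $d$-dimensional lattice, for every $\alpha>0$, every $d$ and every dephasing rate $\gamma>0$. Starting from the full quantum master equation, we obtain the profile with a relative error that vanishes uniformly over the lattice. For $\alpha>d$, the tail $r^{-2\alpha}$ known from the strong dephasing (Zeno) limit is exact at all $\gamma$, amplitude included. For $\alpha<d$, the tail is instead $r^{-d-\sigma}$ with $\sigma=d/(d+1-\alpha)$, however large $\gamma$ is. This replaces the Zeno index $2\alpha-d$ throughout the Lévy phase in $d\ge2$, and for $\alpha<1$ it makes the exciton faster as dephasing increases. At $\alpha=d$ the amplitude is an explicit function of $J/\gamma$. We derive the scaling function that connects the Zeno regime to the true asymptotics. For $\alpha\le\min\{d,(d+2)/2\}$, we also prove that bounded static disorder of any strength changes neither the limiting distribution nor its transport coefficient.

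***Introduction.*** The Haken-Strobl-Reineker (HSR) model describes the competition between coherent exciton hopping and local dephasing [1,2]. Its nearest-neighbor version is exactly solvable [3,4], but molecular aggregates, trapped ions and Rydberg arrays have couplings that decay as a power law. Catalano *et al.* [5] treated this case in the Zeno limit $\gamma\gg J$. They obtained a classical master equation (CME) with rates $\kappa/r^{2\alpha}$, where $\kappa=2J^2/\gamma$ and $\alpha>d/2$. It predicts a Lévy profile of index $2\alpha-d$ below $\alpha_{\rm cr}=(d+2)/2$, and a Gaussian with a tail $\kappa t/r^{2\alpha}$ above it. They also gave numerical evidence that the CME describes weak dephasing, and left this non-perturbative problem open. The same Lévy index appears in the hydrodynamics of long-range spin chains [6]. For dephased fermionic chains with $1<\alpha<3/2$, it is supported by a strong-dephasing expansion and by large-scale numerics [7–9]. To our knowledge, the profile at finite $\gamma$ has not been determined for power-law hopping.

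In this work we solve the single-exciton problem at long times without expanding in $J/\gamma$. We find that the Zeno tail is exact for $\alpha>d$, while for $\alpha<d$ the limits of strong dephasing and large distance do not commute. Transport is then carried by long-wavelength modes that cross large distances within one dephasing time. These modes produce a different exponent, and disorder does not stop them. All statements are proved in the Supplemental Material (SM).

In the single-exciton sector on $\mathbb Z^d$, the quantum master equation reads

$$\dot\rho=-i[H,\rho]-\gamma(\rho-\operatorname{diag}\rho),\qquad \langle j+r|H|j\rangle=\frac{J}{|r|^{\alpha}}\quad(r\ne0),\tag{1}$$

with $J>0$. The exciton starts at the origin, and $n_j(t)=\langle j|\rho(t)|j\rangle$. In momentum space $H$ multiplies by a dispersion $\omega(k)$ that is smooth for $k\neq0$. For $\alpha\le d$ it diverges at $k=0$:

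$$\omega(k)\simeq\begin{cases}Jc_\alpha|k|^{\alpha-d}&\alpha<d\\-JS_d\log|k|&\alpha=d,\end{cases}\qquad c_\alpha=\frac{\pi^{d/2}2^{d-\alpha}\Gamma(\frac{d-\alpha}2)}{\Gamma(\frac\alpha2)}.\tag{2}$$

Here $S_d=2\pi^{d/2}/\Gamma(d/2)$, and $\simeq$ means that the ratio tends to one. Since $\omega$ is real and integrable, $H$ is self-adjoint for every $\alpha>0$, with no rescaling of $J$ by the system size. When $H$ is unbounded, Eq. (1) is understood in integral form.

***Arbitrary dephasing: mapping to a renewal process.*** Let $P_s(r)=|\langle r|e^{-isH}|0\rangle|^2$ be the distribution after a coherent flight of duration $s$. Duhamel's formula turns Eq. (1) into

$$n(t)=e^{-\gamma t}P_t+\gamma\int_0^tds\,e^{-\gamma s}\,P_s*n(t-s),\tag{3}$$

where $*$ is the lattice convolution. This representation goes back to Kenkre and Brown [10]. It describes independent coherent flights separated by position measurements at rate $\gamma$. Flights of length $r$ occur at the rate

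$$W(r)=\gamma^2\int_0^\infty ds\,e^{-\gamma s}P_s(r).\tag{4}$$

With $\Delta_q(k)=\omega(k+q)-\omega(k)$, the corresponding decay rate of a density wave is

$$\psi(q)=\sum_rW(r)(1-\cos q\cdot r)=\gamma\int\frac{d^dk}{(2\pi)^d}\frac{\Delta_q(k)^2}{\gamma^2+\Delta_q(k)^2}.\tag{5}$$

We show that the characteristic function $K(q,t)=\sum_jn_j(t)e^{iq\cdot j}$ obeys

$$\sup_{t\ge0}\big|K(q,t)-e^{-\psi(q)t}\big|\le C\,\psi(q)/\gamma,\tag{6}$$

with an absolute constant $C$. A CME therefore governs long wavelengths at any dephasing, but its rates are $W(r)$. These reduce to $\kappa/|r|^{2\alpha}$ when $\gamma\to\infty$ at fixed $r$. Long-time transport probes the opposite order of limits.

***Anomalous diffusion of a single exciton.*** At fixed $\gamma$ and $|r|\to\infty$ we find

$$W(r)\simeq\frac{A}{|r|^{d+\sigma}},\qquad\sigma=\begin{cases}2\alpha-d&\alpha\ge d\\[2pt]\dfrac{d}{d+1-\alpha}&\alpha\le d.\end{cases}\tag{7}$$

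Writing $a=d-\alpha$, the amplitude is

$$A=\begin{cases}\kappa&\alpha>d\\[4pt]\displaystyle\frac{\gamma^2}{\pi^d}\int_0^\infty ds\,e^{-\gamma s}\left|\frac{\Gamma\big(\frac{d+iS_dJs}{2}\big)}{\Gamma\big(\frac{iS_dJs}{2}\big)}\right|^2&\alpha=d\\[12pt]\displaystyle\frac{\gamma\,\Gamma(1+\sigma)}{(2\pi)^d(1+a)}\Big(\frac{a\,c_\alpha J}{\gamma}\Big)^{\sigma}&\alpha<d.\end{cases}\tag{8}$$

The new exponent has a simple origin. For $\alpha<d$ the group velocity grows as $|k|^{-1-a}$. The modes that travel farther than $r$ in one dephasing time have $|k|\lesssim r^{-1/(1+a)}$, and they fill a fraction $r^{-\sigma}$ of the Brillouin zone. Divergent velocities play a related role in kinetic theory [11] and in noisy long-range harmonic chains [12].

In both branches of Eq. (7), $\sigma<2$ exactly when $\alpha<\alpha_{\rm cr}$. Our main result is that, for all $d\geq1$ and $\alpha,J,\gamma>0$, the following asymptotics hold as $t\to\infty$, **with a relative error that tends to zero uniformly in $j\in\mathbb Z^d$.** For $\alpha<\alpha_{\rm cr}$,

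$$n_j(t)\simeq\int_{\mathbb R^d}\frac{d^dq}{(2\pi)^d}\,e^{-iq\cdot j-C_\sigma|q|^\sigma t},\qquad C_\sigma=A\,\frac{\pi^{d/2}|\Gamma(-\frac\sigma2)|}{2^\sigma\Gamma(\frac{d+\sigma}2)}.\tag{9a}$$

This is a Lévy stable density with tail $At/|j|^{d+\sigma}$. For $\alpha\ge\alpha_{\rm cr}$,

$$n_j(t)\simeq\frac{e^{-|j|^2/4Dt}}{(4\pi Dt)^{d/2}}+\frac{At}{(|j|^2+Dt)^{(d+\sigma)/2}},\tag{9b}$$

where

$$D=\frac{\kappa}{2d}\sum_{r\ne0}|r|^{2-2\alpha}\quad(\alpha>\alpha_{\rm cr}),\qquad D=\frac1{2d}\sum_{|r|\le\sqrt{\gamma t}}|r|^2W(r)\simeq\frac{AS_d}{4d}\log\gamma t\quad(\alpha=\alpha_{\rm cr}).\tag{10}$$

The first expression reproduces the known variance [2]. It is the coefficient per axis, equal to $D_\alpha/d$ in the notation of Ref. [5].

For $\alpha>d$, Eqs. (9) establish the Zeno profile at every dephasing rate, including the crossover between its Gaussian and algebraic parts.

For $\alpha<d$, one has $\sigma-(2\alpha-d)=a(2-\sigma)$. The Zeno CME thus overestimates the spreading in the Lévy phase, and underestimates the tail when $\alpha_{\rm cr}<\alpha<d$. Since $\alpha_{\rm cr}\le d$ for $d\ge2$, the Zeno index describes the asymptotic Lévy phase only in one dimension, for $1\le\alpha<3/2$. Nothing singular happens at $\alpha=d/2$, where the Zeno CME ceases to exist. Moreover, $A\propto J^\sigma\gamma^{1-\sigma}$ *increases* with $\gamma$ for $\alpha<1$, in every dimension.

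At $\alpha=d$ the Zeno exponent survives, but its amplitude in general does not. For $d=1$ and $d=3$, respectively,

$$A=\frac{\gamma^2J}{\pi}\int_0^\infty ds\,e^{-\gamma s}s\tanh(\pi Js),\qquad A=\frac{\gamma^2J}{2\pi^2}\int_0^\infty ds\,e^{-\gamma s}s\,(1+16\pi^2J^2s^2)\tanh(2\pi^2Js),\tag{11}$$

while $A=\kappa$ exactly for $d=2$. At weak dephasing, $A$ saturates at $J/\pi$ in $d=1$. For isotropic $1/r^3$ hopping in $d=3$, it exceeds the Zeno value by a factor $\simeq24J/\gamma$.

***Strong dephasing: crossover out of the Zeno regime.*** For $\alpha<\min\{d,\alpha_{\rm cr}\}$, the two descriptions meet at the length $\ell=(\gamma/J)^{1/a}$. As $\gamma/J\to\infty$,

$$K\Big(\frac p\ell,\frac{\ell^dT}{\gamma}\Big)\to e^{-T\Phi(p)},\qquad\Phi(p)=\int_{\mathbb R^d}\frac{d^dk}{(2\pi)^d}\frac{\delta_p(k)^2}{1+\delta_p(k)^2},\tag{12}$$

where $\delta_p(k)=c_\alpha(|k+p|^{-a}-|k|^{-a})$. For small $p$, $\Phi$ scales as $|p|^\sigma$. For large $p$ and $\alpha>d/2$, it gives the Zeno law $|p|^{2\alpha-d}$ with the Zeno coefficient. The Zeno index is therefore a transient, confined to distances below $\ell$ and times below $\ell^d/\gamma$. Both scales become very large when $\alpha$ approaches $d$.

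***Static disorder: robustness of superdiffusion.*** We now add to $H$ site energies $V_j$ that form a bounded stationary random field. This includes independent disorder, as well as periodic or quasiperiodic potentials with a random phase. In a second-order treatment, such energies reduce the rate between two sites by the factor $\gamma^2/[\gamma^2+(V_j-V_m)^2]$.

The true long-time dynamics behaves differently. Let $K_V$ be the characteristic function in a given sample. For $\alpha\le\min\{d,\alpha_{\rm cr}\}$, any $\gamma>0$ and any disorder strength, we prove

$$\lim_{q\to0}\ \sup_{t\ge0}\ \mathbb E\,\big|K_V(q,t)-e^{-\psi(q)t}\big|^2=0,\tag{13}$$

where $\psi$ is the rate (5) of the *clean* lattice. Hence, in probability over samples, the rescaled position has the same limiting law as without disorder, with the same coefficient. This covers all superdiffusive cases in $d\ge2$, and $\alpha\le1$ in $d=1$. The modes that carry the transport have divergent energy and are far from resonance with the rest of the band. A related protection of band-edge states is known in closed long-range systems [13].

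***Outlook.*** In a chain with $\alpha<1$, the width of the exciton distribution grows as $(J/\gamma)(\gamma t)^{2-\alpha}$. Trapped ions with engineered dephasing [14] offer a way to look for this increase with $\gamma$, provided the chain is longer than both $\ell$ and that width. For free fermions the two-point function obeys Eq. (1) at any filling [7,8], so any initial occupation pattern evolves by convolution with $n(t)$. This closure fails for hard-core excitons at finite density, which we do not treat. We also do not treat anisotropic dipolar couplings, or disorder outside the range of Eq. (13).

---

# Supplemental Material

Here we derive Eqs. (6)–(10), (12) and (13). We set $\gamma=1$ except in Sec. I E, so that $W$ is a probability distribution. Constants $C,c>0$ and the integer $M$ may depend on $d,\alpha,J$. The symbol $\asymp$ means equality up to such constants.

## I. The clean lattice

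### A. Analytical properties of $\omega(k)$

Let $g$ be a smooth radial function on $\mathbb R^d$ that vanishes near the origin and equals $|x|^{-\alpha}$ for $|x|\ge1$. Poisson summation gives $\omega(k)=J\sum_{m\in\mathbb Z^d}\hat g(k+2\pi m)$. Away from the origin, $\hat g$ is smooth and decays faster than any power, together with its derivatives. Moreover, $g$ differs from the regularized distribution $|x|^{-\alpha}$ by a compactly supported distribution, whose transform is entire. On a neighborhood of the Brillouin zone we therefore have

$$\omega(k)=Jh(k)+e(k),\tag{S1}$$

with $e$ real and smooth. By the standard transforms of powers [15], $h=c_\alpha|k|^{\alpha-d}$ unless $\alpha-d\in\{0,2,4,\dots\}$. In those cases $h$ is a multiple of $|k|^{\alpha-d}\log|k|$, and $h=-S_d\log|k|$ at $\alpha=d$.

### B. Asymptotic properties of a coherent flight

We show that

$$P_s(r)\le\frac{C(1+s)^M}{(1+|r|)^{d+\sigma}},\qquad\lim_{|r|\to\infty}|r|^{d+\sigma}P_s(r)=A_s>0\quad(s>0).\tag{S2}$$

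Dominated convergence in Eq. (4) then gives Eqs. (7) and (8), with $A=\int_0^\infty e^{-s}A_s\,ds$.

Let $\chi$ be a smooth radial cutoff, equal to one near $k=0$ and supported in $|k|<1$. For every $N$, the amplitude $\langle r|e^{-isH}|0\rangle$ differs by $O((1+s)^N|r|^{-N})$ from

$$I=\int\frac{d^dk}{(2\pi)^d}\,\chi(k)\,e^{ik\cdot r-is\omega(k)}.$$

We use the following estimate. Let $f$ be supported in $|k|<1$, let $\beta\ge0$, and suppose $|f|\le B|k|^\beta$. Suppose also that $|\partial^lf|\le B|k|^{\beta-|l|}$ for $|k|\ge1/|r|$ and $|l|\le N$, with $N>d+\beta$. Then

$$\Big|\int d^dk\,f(k)e^{ik\cdot r}\Big|\le CB|r|^{-d-\beta}.\tag{S3}$$

To see this, cut the integral smoothly at $|k|\asymp1/|r|$, bound the inner part by its modulus, and integrate the outer part by parts $N$ times. We say that $f$ has *order* $\beta$ if these bounds hold with $B$ polynomial in $s$.

*Case $\alpha>d$.* The function $\chi h$ has every order $0<\beta<\alpha-d$. Expanding in $h$,

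$$\chi e^{-is\omega}=\chi e^{-ise}-is\,e^{-ise(0)}J\chi h+f,$$

where $f$ has order $\min\{2\beta,\beta+1\}$. This exceeds $\alpha-d$ when $\beta$ is close to $\alpha-d$. The first term is smooth. The function $J\chi h$ differs from $\omega$ by a smooth periodic function, so its Fourier coefficients are $J|r|^{-\alpha}$ up to rapidly decaying terms. Equation (S3) now gives (S2) with $A_s=J^2s^2$.

*Case $\alpha=d$.* With $\nu=S_dJs$, we have $\chi e^{-is\omega}=\chi e^{-ise}|k|^{i\nu}$. This has order $0$, which gives the bound in (S2). Replacing $e(k)$ by $e(0)$ produces an error of order $1$, and removing the cutoff produces a rapidly decaying error. The remaining transform is [15]

$$\int\frac{d^dk}{(2\pi)^d}|k|^{i\nu}e^{ik\cdot r}=\frac{2^{i\nu}\,\Gamma(\frac{d+i\nu}2)}{\pi^{d/2}\,\Gamma(-\frac{i\nu}2)}\,|r|^{-d-i\nu}.$$

Hence $A_s=\pi^{-d}|\Gamma(\frac{d+i\nu}2)/\Gamma(\frac{i\nu}2)|^2$. Equation (11) follows from $|\Gamma(\frac12+iy)/\Gamma(iy)|^2=y\tanh\pi y$.

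*Case $\alpha<d$.* Multipliers of this type were studied by Wainger [16]. We need estimates that are uniform in $s$. Define

$$\tau=c_\alpha Js,\qquad k_*=(a\tau/|r|)^{1/(1+a)},\qquad\lambda=k_*|r|=(a\tau|r|^a)^{1/(1+a)}.$$

If $\lambda\le1$, then $\tau|k|^{-a}\le1/a$ for $|k|\ge1/|r|$. Equation (S3) applies with $\beta=0$ and gives $|I|\le C(1+s)^M|r|^{-d}$. This suffices because $\sigma<d$.

If $\lambda\ge1$, the substitution $k=k_*p$ gives

$$I=\frac{k_*^d}{(2\pi)^d}\int d^dp\;(\chi e^{-ise})(k_*p)\,e^{i\lambda(p\cdot\hat r-|p|^{-a}/a)}.$$

The phase has the single stationary point $p=-\hat r$. Its Hessian there has the eigenvalue $1$, with multiplicity $d-1$, and the eigenvalue $-(1+a)$.

Decompose the integral smoothly into a central piece in $\frac14<|p|<4$ and dyadic shells $|p|\asymp2^l$ lying in $|p|\le\frac12$ or $|p|\ge2$. On a shell rescaled to unit size, the gradient of the phase is at least $c\lambda\max\{2^l,2^{-al}\}$, and higher derivatives are at most a constant times this. The derivatives of the amplitude are polynomially bounded in $s$, since $k_*2^l\le C$ on its support. Integrating by parts $N>d$ times, the shells contribute at most

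$$C(1+s)^N\sum_l2^{ld}\big(\lambda\max\{2^l,2^{-al}\}\big)^{-N}\le C(1+s)^N\lambda^{-N}$$

to the $p$ integral. The stationary phase formula [17] for the central piece then gives

$$|I|=\Big(\frac{k_*}{2\pi|r|}\Big)^{d/2}\frac{\chi(k_*\hat r)+O\big((1+s)^M/\lambda\big)}{\sqrt{1+a}}.$$

Now $(k_*/|r|)^d=(a\tau)^\sigma|r|^{-d-\sigma}$. At fixed $s>0$ and $|r|\to\infty$, we have $k_*\to0$ and $\lambda\to\infty$. This proves (S2) with $A_s=(ac_\alpha Js)^\sigma/[(2\pi)^d(1+a)]$.

Finally, for $\alpha>\alpha_{\rm cr}$ Parseval's identity gives $\nabla\omega\in L^2$. The chain rule then gives $\sum_r|r|^2P_s(r)=J^2s^2\sum_{r\neq0}|r|^{2-2\alpha}$. Thus $\sum_r|r|^2W(r)=2dD$, with $D$ as in Eq. (10).

### C. From the renewal equation to the classical master equation

Consider the scalar equation

$$K(t)=e^{-t}f(t)+\int_0^tds\,e^{-s}f(s)K(t-s),\qquad|1-f(s)|\le\delta(1+s)^M.\tag{S4}$$

Set $\varphi(s)=e^{-s}[1-f(s)]$ and $z=\int_0^\infty\varphi$. We claim that, for $\delta$ small enough,

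$$|e^{zt}K(t)-1|\le C(\delta+\delta^2t)\,e^{C\delta^2t},\tag{S5}$$

with constants depending only on $M$.

Let $y(t)=\varphi(t)-\int_t^\infty\varphi$. Then $|z|\le C\delta$ and $|y(t)|\le C\delta e^{-3t/4}$. The Laplace transforms satisfy $(u+1)\hat\varphi(u)=z+u\hat y(u)$, so Eq. (S4) becomes $(u+z)\hat K=1-z-u\hat y(1+\hat K)$. In terms of $\tilde K=e^{zt}K$, this reads

$$\tilde K(t)=1-z-w(t)-\int_0^tw(s)\tilde K(t-s)\,ds,\qquad w(t)=e^{zt}y(t)-z\int_0^te^{zs}y(s)\,ds.$$

For small $\delta$ we have $|w(t)|\le C(\delta e^{-t/2}+\delta^2)$. Hence $\int_0^\infty|w|e^{-C_1\delta^2t}dt\le\frac12$ for a suitable $C_1$, which implies $|\tilde K(t)|\le4e^{C_1\delta^2t}$. Inserting this bound on the right-hand side proves (S5).

The function $K(q,t)$ solves Eq. (S4) with

$$f(s)=F(q,s)\equiv\sum_rP_s(r)\cos q\cdot r=\int\frac{d^dk}{(2\pi)^d}\cos[s\Delta_q(k)].$$

This gives $z=\psi(q)$ and the second form in Eq. (5). Since $1-\cos s\Delta\le(4+s^2)\Delta^2/(1+\Delta^2)$, we may take $M=2$ and $\delta=4\psi$. Equation (S5) then gives Eq. (6) for small $\psi$. For other values of $\psi$, Eq. (6) follows from $|K|\le1$.

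### D. Asymptotic properties of $n_j(t)$

We use the truncation and exponential tilting method familiar from heavy-tailed random walks [18,19]. Here the length and duration of a flight are coupled, and we handle this through Eq. (S5).

*Scales.* Define

$$v(\rho)=\sum_r(1+|r|)^{-d-\sigma}\min\{1,|r|^2/\rho^2\}.$$

For $\rho\ge2$, $v(\rho)$ is of order $\rho^{-\sigma}$, $\rho^{-2}\log\rho$ or $\rho^{-2}$ when $\sigma<2$, $\sigma=2$ or $\sigma>2$, respectively. The function $v$ decreases and $\rho^2v$ increases. With $\sigma_0=\min\{\sigma,1\}$,

$$v(y\rho)\le Cy^{-\sigma_0}v(\rho)\qquad(y\ge1,\ \rho\ge2).\tag{S6}$$

In the same three cases, Eq. (7) and cubic symmetry give, as $q\to0$,

$$\psi(q)\simeq C_\sigma|q|^\sigma,\qquad\psi(q)\simeq\frac{AS_d}{2d}|q|^2\log\frac1{|q|},\qquad\psi(q)\simeq D|q|^2.\tag{S7}$$

In particular, $\psi(q)\asymp v(1/|q|)$.

Let $b=t^{1/\sigma}$ for $\sigma<2$ and $b=\sqrt{2Dt}$ for $\sigma\geq2$, so that $t\,v(b)\asymp1$. Set

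$$x=|j|/b,\qquad\eta=t\,b^{-\sigma}.$$

Then $\eta=1$, $\eta\asymp1/\log t$ or $\eta\asymp t^{1-\sigma/2}$ in the three cases. To prove uniformity, it suffices to prove Eq. (9) along any sequence $(t,j)$ with $t\to\infty$. Passing to subsequences, we may assume that $x$ is bounded or that $x\to\infty$.

*A Fourier bound.* Let $n^R$ be the contribution to Eq. (3) of histories in which no flight is longer than $R$. For $\zeta=\theta+iq$ with real $\theta$, the function $K_R(\zeta,t)=\sum_jn^R_je^{\zeta\cdot j}$ solves Eq. (S4) with

$$f(s)=\sum_{|r|\le R}P_s(r)\cosh\zeta\cdot r,\qquad z(\zeta)=1-\sum_{|r|\le R}W(r)\cosh\zeta\cdot r.$$

Fourier inversion gives

$$n_j^R=\int_{[-\pi,\pi]^d}\frac{d^dq}{(2\pi)^d}\,e^{-\zeta\cdot j}K_R(\zeta,t).\tag{S8}$$

We use two choices of parameters. In the first, $\theta=0$ and $R=\infty$, and we put $\mathcal E=0$. In the second, $|\theta|R\ge1$ and

$$\mathcal E\equiv v(1/|\theta|)+|\theta|^\sigma e^{|\theta|R}\to0,\qquad tR^{-\sigma}\to0.$$

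Splitting the sum for $f$ at $|r|=1/|\theta|$ and using (S2), we may take $\delta=C[v(1/|q|)+\mathcal E]$ in Eq. (S4). Furthermore, $|z(\theta)|\le C\mathcal E$ and

$$\operatorname{Re}z(\zeta)-z(\theta)=\sum_{|r|\le R}W(r)\cosh(\theta\cdot r)(1-\cos q\cdot r)\ge\psi(q)-CR^{-\sigma}.$$

For a small fixed $q_0$, Eq. (S5) therefore gives

$$|K_R|\le C\exp\big[-tz(\theta)+Ct\mathcal E^2-c\,t\,v(1/|q|)\big]\qquad(|q|\le q_0).\tag{S9}$$

By (S6), $t\,v(b/|p|)\ge c|p|^{\sigma_0}$ for $1\le|p|\le q_0b$. The last term in (S9) thus provides an integrable bound in the variable $p=bq$.

Now let $|q|\ge q_0$. Since $A_s>0$, the distribution $P_s$ is positive on all distant sites, and so $|F(q,s)|<1$ for $s>0$. By continuity and compactness, $\int_0^\infty e^{-s}|F|\,ds\le1-c$. Also $|f-F|=o(1)(1+s)^M$ uniformly in $q$. Hence $\int_0^\infty e^{-(1-c')s}|f|\,ds\le1-c/2$ for some $c'>0$, and Eq. (S4) gives $|K_R|\le Ce^{-c't}$. This region is negligible in all that follows.

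*Bounded $x$.* Take $\theta=0$ and $R=\infty$. By Eqs. (6) and (S7), $K(p/b,t)$ tends to $e^{-C_\sigma|p|^\sigma}$ for $\sigma<2$, and to $e^{-|p|^2/2}$ otherwise. By dominated convergence in (S8), $b^dn_j$ approaches the corresponding density at $j/b$. That density is continuous and positive, so the relative error vanishes. For $\sigma\ge2$, the second term of Eq. (9b) is $O(\eta b^{-d})$ and is negligible.

*Large $x$: histories with a long flight.* From now on $x\to\infty$ and $R=\epsilon|j|$, where $\epsilon>0$ is small and fixed. We show that

$$n_j-n^R_j\simeq At|j|^{-d-\sigma}=A\,b^{-d}\eta\,x^{-d-\sigma}.\tag{S10}$$

Let $\star$ denote convolution in both time and space, with unit element $\mathbb 1$. Let $p_>(s,r)$ be the restriction of $e^{-s}P_s(r)$ to $|r|>R$, and let $\mathcal M=\mathbb 1+n$. Counting each history once per long flight, or once per pair of long flights, gives respectively

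$$N_1=\mathcal M\star p_>\star\mathcal M,\qquad N_2=\mathcal M\star p_>\star\mathcal M\star p_>\star\mathcal M.$$

Therefore $N_1-N_2\le n-n^R\le N_1$. Since $n$ has unit mass at each time, (S2) gives $N_2\le Ct^2R^{-d-2\sigma}$. This is negligible in (S10), because $tR^{-\sigma}=\eta(\epsilon x)^{-\sigma}\to0$.

Next, $N_1=p_>+p_>\star(2n+n\star n)$, and the first term is negligible. The kernel $2n+n\star n$ has mass $2+t'$ at time $t'$. Equation (6) implies $1-K(q,t')\le C(1+t')\psi(q)$. Averaging this over $|q|\lesssim1/\rho$ bounds the mass of $n(t')$ outside radius $\rho$ by $C(1+t')v(\rho)$.

For any fixed $\epsilon'>0$, (S6) gives $t\,v(\epsilon'|j|)\to0$. All but $o(t)$ of the mass of the kernel therefore lies within $\epsilon'|j|$ of the origin, uniformly in $t'\le t$. On this part the long flight has length $|j|[1+O(\epsilon')]$. We also have $|j|^{d+\sigma}p_>(s,r)\le C_\epsilon e^{-s}(1+s)^M$ for all $r$. Dominated convergence in $s$, followed by $\epsilon'\to0$, proves (S10).

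*Large $x$: short flights, outer region.* Set $\Lambda=\log(x/\eta)$, which diverges, and $m=d+\sigma+2$. Suppose that $x^2\ge C_0\Lambda$, with $C_0$ a large constant. For $\sigma<2$ this always holds eventually.

Choose $\theta=m\Lambda\,j/|j|^2$. Then $|\theta|\le C(\log b)/b\to0$ and $|\theta|R=\epsilon m\Lambda\to\infty$. If $\epsilon m<\sigma_0$, we have

$$t|\theta|^\sigma e^{|\theta|R}\le(m\Lambda)^\sigma e^{-(\sigma_0-\epsilon m)\Lambda}\to0,\qquad t\,v(1/|\theta|)\le C\max\{1,m^2\Lambda/C_0\}.$$

We may thus fix $C_0\ge2m$, independently of $\epsilon$, such that $-tz(\theta)+Ct\mathcal E^2\le\Lambda$ eventually. Equations (S8) and (S9) give

$$n_j^R\le Cb^{-d}e^{-(m-1)\Lambda}=Cb^{-d}(\eta/x)^{d+\sigma+1},$$

which is negligible compared with (S10). The Gaussian in Eq. (9b) is at most $Cb^{-d}e^{-m\Lambda}$ and is negligible as well. For $\sigma<2$, the density in Eq. (9a) is asymptotic to $At|j|^{-d-\sigma}$ as $x\to\infty$ [20]. This proves Eq. (9) in the outer region.

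*Large $x$: short flights, inner region.* It remains to treat $\sigma\ge2$ and $x^2<C_0\Lambda$, where eventually $x^2\le2C_0\log(1/\eta)$. Choose $\theta=j/b^2$ and $\epsilon<1/(4C_0)$. Then $|\theta|R=\epsilon x^2$ and $e^{\epsilon x^2}\le\eta^{-1/2}$. It follows that $t\mathcal E\le Cx^2$ and $t\mathcal E^2\to0$.

Put $\zeta=\theta+ip/b$ with $p$ fixed. Expand the hyperbolic cosine to second order for $|r|\le b$, and bound all other terms by their modulus. By cubic symmetry,

$$-tz(\zeta)=\frac{\zeta\cdot\zeta}{2}\,\frac td\sum_{|r|\le b}|r|^2W(r)+O\big(t\,b^{-\min\{\sigma,3\}}(x+|p|)^4e^{x}\big)+O\big(\eta\,e^{\epsilon x^2}\big).$$

The factor $\frac td\sum_{|r|\le b}|r|^2W$ equals $b^2[1+O(\eta^{1/2})]$. Indeed, its relative error is $O(\eta)$ for $\sigma>2$ and $O(\log\log t/\log t)$ for $\sigma=2$. Also $t\,b^{-\min\{\sigma,3\}}\le C\eta^c$, whereas $x^4e^x=\eta^{-o(1)}$. All errors therefore vanish.

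Equation (S5) now gives $K_R\simeq e^{b^2\zeta\cdot\zeta/2}$, that is,

$$e^{-\zeta\cdot j}K_R\simeq e^{-x^2/2-|p|^2/2}.$$

Taking $p=0$ above shows that $-tz(\theta)=x^2/2+o(1)$, so (S9) justifies dominated convergence in (S8). We obtain $n_j^R\simeq(2\pi b^2)^{-d/2}e^{-x^2/2}$. Adding (S10) completes the proof of Eq. (9).

### E. Length scale for the crossover out of the Zeno regime

We restore $\gamma$ and take $\alpha<\min\{d,\alpha_{\rm cr}\}$, so that $2(1+a)>d$. By (S1),

$$\Delta_{p/\ell}(k)/\gamma=\delta_p(\ell k)+O(\ell^{-1-a})$$

uniformly in the Brillouin zone, and the error is $o(\ell^{-d/2})$. The function $y\mapsto|y|/\sqrt{1+y^2}$ is Lipschitz. The triangle inequality in $L^2$, applied to Eq. (5), therefore gives $\ell^d\psi(p/\ell)/\gamma\to\Phi(p)$. Since the constant in Eq. (6) is absolute, Eq. (12) follows.

For $p\to0$, the substitution $k=|p|^{1/(1+a)}k'$ and dominated convergence show that $\Phi/|p|^\sigma$ has a finite positive limit. For $p\to\infty$ and $\alpha>d/2$, the substitution $k=|p|k'$, monotone convergence and Parseval's identity give

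$$\Phi(p)\simeq\int\frac{d^dk}{(2\pi)^d}\,\delta_p(k)^2=2\int d^dr\,\frac{1-\cos p\cdot r}{|r|^{2\alpha}}.$$

Since $2\gamma\ell^{-2a}=\kappa$, this is the long-wavelength form of the Zeno rate.

## II. The disordered lattice

### A. Covariant observables

We use a Hilbert space of covariant observables, as in work on diffusion in fluctuating potentials [21,22]. We then construct an approximate slow mode by the method of correctors. As before, $H$ is the clean Hamiltonian.

Fix a small $q\neq0$ and write $\psi=\psi(q)>0$. Consider uniformly bounded random operators satisfying

$$Y_{j+m,\,j'+m}(V)=e^{iq\cdot m}\,Y_{j,j'}(V_{\,\cdot\,+m}),$$

and complete them in the norm $\|Y\|^2=\mathbb E\sum_j|Y_{j,0}|^2=\mathbb E\sum_j|Y_{0,j}|^2$. On this space:

- $Y\mapsto e^{isH}Ye^{-isH}$ is a strongly continuous unitary group, with generator $\mathcal A$.
- $\Pi Y=\operatorname{diag}Y$ is an orthogonal projection.
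- $\mathcal BY=i[V,Y]$ is bounded and skew-adjoint, with $\Pi\mathcal B=\mathcal B\Pi=0$.

The Heisenberg evolution is the contraction semigroup generated by $\mathcal L=\mathcal A+\mathcal B-(1-\Pi)$. For the diagonal operator $X_{j,j}=e^{iq\cdot j}$, we have $K_V(q,t)=(e^{t\mathcal L}X)_{0,0}$. Equation (13) will therefore follow from

$$\sup_{t\ge0}\|e^{t\mathcal L}X-e^{-\psi t}X\|\to0\qquad(q\to0).\tag{S11}$$

### B. Construction of the slow mode

Let $\mathcal R=(1-\mathcal A)^{-1}$ and $\mathcal G=\mathcal R-1$. On diagonal elements, $\Psi=-\Pi\mathcal G\Pi$ acts as $(\Psi\phi)_j=\sum_rW(r)(\phi_j-\phi_{j+r})$. It is self-adjoint and nonnegative, and $\Psi X=\psi X$. For any $Y$ and any diagonal $\phi$,

$$\mathcal L\mathcal RY=-Y+\Pi\mathcal RY+\mathcal B\mathcal RY,\qquad\mathcal L\mathcal R\phi=-\Psi\phi+\mathcal B\mathcal G\phi,\qquad\|\mathcal G\phi\|^2=\langle\phi,\Psi\phi\rangle.\tag{S12}$$

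The last identity follows from $\mathcal G^\dagger\mathcal G=-(\mathcal G+\mathcal G^\dagger)/2$. In particular, $\|\mathcal GX\|^2=\psi$. Define

$$U=\mathcal R\mathcal B\mathcal GX,\qquad\phi=(\psi+\Psi)^{-1}\Pi U,\qquad Y=\mathcal RX+U+\mathcal R\phi.$$

Applying (S12) to the three terms of $Y$ gives

$$(\mathcal L+\psi)Y=\psi\,(Y-X+\phi)+\mathcal B(U+\mathcal G\phi).\tag{S13}$$

In Sec. II C we show that

$$\|U\|^2=o(\psi),\qquad\psi\|\phi\|^2+\|\mathcal G\phi\|^2=\langle\Pi U,(\psi+\Psi)^{-1}\Pi U\rangle=o(\psi).\tag{S14}$$

Consequently $\|\phi\|\to0$ and $\|Y-X\|\to0$. The last term of (S13), which we call $\Xi$, is off-diagonal and has norm $o(\sqrt\psi)$.

We now use the identity

$$e^{t\mathcal L}Y-e^{-\psi t}Y=\int_0^tds\,e^{-\psi(t-s)}e^{s\mathcal L}(\mathcal L+\psi)Y.$$

The first term of (S13) contributes at most $\|Y-X+\phi\|$ in norm. For the second, take any unit vector $Z$. Differentiating $\|e^{s\mathcal L^\dagger}Z\|^2$ shows that $\int_0^\infty\|(1-\Pi)e^{s\mathcal L^\dagger}Z\|^2ds\le\frac12$. By the Cauchy-Schwarz inequality,

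$$\Big|\int_0^tds\,e^{-\psi(t-s)}\langle Z,e^{s\mathcal L}\Xi\rangle\Big|\le\frac{\|\Xi\|}{2\sqrt\psi}\to0.$$

Both bounds are uniform in $t$, which proves (S11).

### C. Suppression of scattering

It remains to prove (S14). Write $V_j=\int e^{iQ\cdot j}\,\mathcal Z(dQ)$, where $\mathcal Z$ has orthogonal increments and $\mathbb E|\mathcal Z(dQ)|^2=\mu(dQ)$ is a finite measure. We denote the normalized integral over the Brillouin zone by $\int_k$.

On an operator that maps $|k\rangle$ to a multiple of $|k+p\rangle$, $\mathcal G$ multiplies the amplitude by

$$g_p(k)=\frac{i\Delta_p(k)}{1-i\Delta_p(k)},\qquad|g_p|\le1,\qquad\int_k|g_p|^2=\psi(p).$$

The projection $\Pi$ averages the amplitude over $k$, and $\Psi$ multiplies by $\psi(p)$.

The $Q$ component of $\mathcal B\mathcal GX$ maps $|k\rangle$ to $i\sqrt\psi\,\beta_Q(k)|k+q+Q\rangle$, where

$$\beta_Q(k)=\frac{g_q(k)-g_q(k+Q)}{\sqrt\psi},\qquad\int_k\beta_Q=0,\qquad\int_k|\beta_Q|^2\le4.$$

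Orthogonality of the components gives

$$\frac{\|U\|^2}{\psi}=\int\mu(dQ)\int_k\frac{|\beta_Q(k)|^2}{1+\Delta_{q+Q}(k)^2},\qquad\frac{\langle\Pi U,(\psi+\Psi)^{-1}\Pi U\rangle}{\psi}=\int\mu(dQ)\,\frac{\big|\int_k\beta_Q\,g_{q+Q}\big|^2}{\psi(q)+\psi(q+Q)}.$$

Both integrands in $Q$ are bounded by $4$, and both vanish at $Q=0$. By dominated convergence, it suffices to show that they tend to zero for each fixed $Q\ne0$.

Outside any fixed neighborhood of $k=0$, we have $|g_q(k)|=O(|q|)$. For $\alpha\le\alpha_{\rm cr}$, Eq. (S7) gives $|q|^2/\psi\to0$. Hence $\beta_Q$ tends to zero in $L^2$ outside arbitrarily small neighborhoods of $k=0$ and $k=-Q$.

On these neighborhoods, exactly one of the two momenta $k$ and $k+q+Q$ is close to zero. For $\alpha\le d$, Eq. (2) shows that $|\Delta_{q+Q}(k)|$ becomes arbitrarily large there as the neighborhoods shrink and $q\to0$. The first integrand therefore tends to zero.

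The same concentration, together with the Cauchy-Schwarz inequality, gives $\int_k|\beta_Q|\to0$. Meanwhile $\psi(q+Q)\to\psi(Q)$, which is positive because $W$ is positive on all distant sites. The second integrand thus tends to zero as well. This proves (S14), and hence Eq. (13).
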